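\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\bigskip}
\begin{document}

\begin{center}
\textbf{EXACT CHAIN RULES FOR OPENNESS IN METRIC, BANACH\\ AND HILBERT SPACES.}

\textbf{APPLICATIONS TO A PROBLEM OF REICH}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small\textbf{Abstract:} We determine the moduli of regularity and continuity for which a set-valued composition $G(F_1(\cdot),F_2(\cdot))$ is necessarily open. In metric spaces we obtain a necessary and sufficient condition, for arbitrary moduli, and the exact openness estimate. For concave moduli the same condition is necessary in Banach spaces. In Hilbert spaces the exact condition is strictly weaker, and we prove its sufficiency by an over-relaxed iteration. These results include the critical case left out by the linear chain rule of Durea and Strugariu. As an application, we answer in the negative Reich's question on fixed points of multivalued nonlinear contractions.}

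\section{Introduction}

The theorems of Lyusternik \cite{Lyu} and Graves \cite{Gra} rest on the principle that openness survives a perturbation which is weaker than the rate of openness. Its metric form was given in \cite{DMO}, its set-valued form in \cite{Urs}, and its links with fixed points were developed in \cite{Aru,DF}; see \cite{Iof} for a full account. Durea and Strugariu \cite[Theorem 3.2]{DS} extended the principle to compositions
\[
H(x):=G(F_1(x),F_2(x))
\]
in metric spaces. Suppose that $F_1$ is open at rate $L$, that $F_2$ has the Aubin property with constant $M$, and that $G$ is open at rate $C$ in its first variable and has the Aubin property with constant $D$ in the second. They proved, under local completeness assumptions, that $H$ is open at rate $LC-MD$ whenever $LC>MD$.

This result was later strengthened to a regularity statement by means of the Ekeland principle \cite{DHNS}. Perturbation theorems are now also available in incomplete spaces \cite{Cib} and under directional and orbital assumptions \cite{DTT}. All these works require a strict inequality between constants. H\"older versions of the Lyusternik--Graves theorem, for single-valued perturbations, are due to He and Ng \cite{HN} and Cuong \cite{Cuo}. General nonlinear regularity criteria, in the tradition of Pt\'ak's nondiscrete induction \cite{PP}, are given in \cite{KKT}. As far as we know, it has not been determined which moduli admit a chain rule, nor what happens when $LC=MD$.

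Our purpose is to settle these questions. We replace $1/C$, $1/L$, $M$, $D$ by functions $\gamma,\lambda,\mu,\delta$ and put $\varphi:=\delta\circ\mu\circ\lambda\circ\gamma$. In metric spaces, the chain rule holds \emph{if and only if} the three series which bound the steps of the Lyusternik iteration converge. One of these series is the best possible estimate, at every value of its argument (Theorem \ref{main}). The sufficiency follows the classical scheme of \cite{PP,DS}; the new points are the necessity and the exactness.

One may ask whether this necessity is only an effect of exotic metrics. For concave moduli, the only delicate case is $\varphi'(0)=1$, which corresponds to $LC=MD$. We prove (Theorem \ref{crit}) that the chain rule then holds
\begin{align*}
\text{in all Banach spaces}&\iff\int_0^1\frac{s\,ds}{s-\varphi(s)}<\infty,\\
\text{in all Hilbert spaces}&\iff\int_0^1\frac{s^3\,ds}{(s-\varphi(s))^2}<\infty .
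\end{align*}
The first condition is the metric one. The second is strictly weaker, so in Hilbert spaces we obtain openness where the Lyusternik series diverge. In both cases the estimates are optimal up to absolute constants, and the Hilbert estimate is optimal already in the plane.

The paper has four further sections. Section 2 fixes the terminology, and Section 3 contains the metric chain rule and its converse. Section 4 treats particular moduli and the critical case in normed spaces. Section 5 gives the applications, to Reich's problem \cite{Rei74} and to parametric variational systems.

\section{Preliminaries}

Spaces are metric unless more is specified, and normed spaces are real. We write $B(x,r)$ and $D(x,r)$ for open and closed balls, which are the whole space if $r=\infty$. We put $d(x,\emptyset):=\infty$ and $e(A,B):=\sup_{a\in A}d(a,B)$, with $e(\emptyset,B):=0$. The graph and the inverse of a multifunction $F$ are $\Gr F$ and $F^{-1}$. Sequences are indexed by $\mathbb N=\{0,1,\dots\}$.

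\begin{df}
A gauge is a nondecreasing, right-continuous function $g:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A multifunction $F:X\tto Y$ has modulus $g$ on $U\times V$ if
\[
e(F(x)\cap V,F(x'))\le g(d(x,x'))\quad\text{for all }x,x'\in U.
\]
We omit $U\times V$ when it equals $X\times Y$.
\end{df}

By a \emph{system} we mean three multifunctions $F_1:X\tto Y$, $F_2:X\tto Z$, $G:Y\times Z\tto W$ together with a reference point $(\bar x,\bar y,\bar z,\bar w)$ of
\[
\R:=\{(x,y,z,w)\mid y\in F_1(x),\ z\in F_2(x),\ w\in G(y,z)\}.
\]
Thus $w\in H(x)$ iff $(x,y,z,w)\in\R$ for some $y,z$. Fix four gauges $\gamma,\lambda,\mu,\delta$.

\begin{df}\label{adm}
Let $r\in(0,\infty]$, and let $B_X,B_Y,B_Z,B_W$ be the open balls of radius $r$ around $\bar x,\bar y,\bar z,\bar w$. The system is $r$-admissible if:

(i) $\Gr F_1\cap[D(\bar x,r)\times D(\bar y,r)]$ and $\Gr F_2\cap[D(\bar x,r)\times D(\bar z,r)]$ are complete, and $\Gr G\cap[D(\bar y,r)\times D(\bar z,r)\times D(\bar w,r)]$ is closed;

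(ii) $F_1^{-1}$ has modulus $\lambda$ on $B_Y\times B_X$;

(iii) $F_2$ has modulus $\mu$ on $B_X\times B_Z$;

(iv) $G(\cdot,z)^{-1}$ has modulus $\gamma$ on $B_W\times B_Y$, for every $z\in B_Z$;

(v) $G(y,\cdot)$ has modulus $\delta$ on $B_Z\times B_W$, for every $y\in B_Y$.

\noindent The chain rule holds in a class of spaces if every system on such spaces which is $r$-admissible for some $r$ satisfies $\bar w\in\operatorname{int}H(B(\bar x,\rho))$ for all $\rho>0$.
\end{df}

We denote compositions of gauges by juxtaposition and iterates by powers. With $\varphi:=\delta\mu\lambda\gamma$, set
\[
\sigma_Y(t):=\sum_{n\ge0}\gamma\varphi^n(t),\quad
\sigma_X(t):=\sum_{n\ge0}\lambda\gamma\varphi^n(t),\quad
\sigma_Z(t):=\sum_{n\ge0}\mu\lambda\gamma\varphi^n(t),
\]
and $\sigma:=\sigma_X+\sigma_Y+\sigma_Z$.

\begin{lm}\label{ser}
If $t>0$ and $\sigma(t)<\infty$, then $\varphi(s)<s$ for $s\in(0,t]$, and $\sigma_X,\sigma_Y,\sigma_Z$ are right-continuous on $[0,t)$.
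\end{lm}

\pf If $\varphi(s)\ge s>0$, then $\varphi^n(s)\ge s$ for all $n$, so $\sigma_Y(t)\ge\sigma_Y(s)=\infty$. Every term of the three series is a gauge, so the second assertion follows by dominated convergence.\epf

Given $(x_0,y_0,z_0,w_0)\in\R$ and a target $w\in W$, we shall write
\[
\Delta:=\max\{d(x_0,\bar x),d(y_0,\bar y),d(z_0,\bar z),d(w,\bar w)\}.
\]

\section{Nonlinear openness of compositions}

We first establish the openness estimate, and then show that neither its hypothesis nor its conclusion can be improved. The following lemma is one step of the Lyusternik iteration.

\begin{lm}\label{step}
Let the system be $r$-admissible, let $(x,y,z,w')\in\R$, $w,w'\in B_W$ and $s:=d(w',w)$. Suppose that $d(y,\bar y)+\gamma(s)$, $d(x,\bar x)+\lambda\gamma(s)$ and $d(z,\bar z)+\mu\lambda\gamma(s)$ are less than $r$. Then for every $\theta>0$ there is $(x^+,y^+,z^+,w^+)\in\R$ with
\begin{align*}
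d(y,y^+)&<\gamma(s)+\theta,& d(x,x^+)&<\lambda\gamma(s)+\theta,\\
d(z,z^+)&<\mu\lambda\gamma(s)+\theta,& d(w,w^+)&<\varphi(s)+\theta.
\end{align*}
\end{lm}

\pf We may take $\theta$ so small that these inequalities keep $x^+,y^+,z^+$ in $B_X,B_Y,B_Z$. Use (iv) to find $y^+$ with $w\in G(y^+,z)$, then (ii) to find $x^+\in F_1^{-1}(y^+)$, then (iii) to find $z^+\in F_2(x^+)$, and finally (v) to find $w^+\in G(y^+,z^+)$ near $w$. Each choice realizes the corresponding bound up to an arbitrarily small error. Since the gauges are monotone and right-continuous, the errors can be fixed beforehand, in reverse order, so that the four inequalities hold.\epf

\begin{thm}\label{est}
Let the system be $r$-admissible, let $(x_0,y_0,z_0,w_0)\in\R$, $w\in W$ and $t:=d(w_0,w)$. If $\Delta+t+\sigma(t)<r$, then
\[
d(x_0,H^{-1}(w))\le\sigma_X(t).
\]
\end{thm}

\pf Fix $\eta>0$ with $\Delta+t+\sigma(t)+\eta<r$. We construct $(x_n,y_n,z_n,w_n)\in\R$ such that $s_n:=d(w_n,w)\le t$ and
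\begin{equation}\label{inv}
\sum_{i<n}d(x_i,x_{i+1})+\sigma_X(s_n)<\sigma_X(t)+\eta,
\end{equation}
together with the analogous inequalities for $(y_i),\sigma_Y$ and for $(z_i),\sigma_Z$. They hold for $n=0$. If $s_n=0$, then $x_n\in H^{-1}(w)$ and we stop. Otherwise these inequalities allow us to apply Lemma \ref{step} to the $n$-th point. By Lemma \ref{ser}, $\varphi(s_n)<s_n$ and
\[
\lambda\gamma(s_n)+\theta+\sigma_X(\varphi(s_n)+\theta)\to\sigma_X(s_n)\quad\text{as }\theta\downarrow0,
\]
and similarly in $Y$ and $Z$. So, for a small $\theta\le2^{-n}$, the new point satisfies the three inequalities and $s_{n+1}<\varphi(s_n)+\theta<s_n$.

If the construction does not stop, then $s_n$ decreases to some $s$ with $s\le\varphi(s)$, whence $s=0$. The sequences $(x_n),(y_n),(z_n)$ are Cauchy and stay in $B_X,B_Y,B_Z$. By (i), they converge to points with $(x,y,z,w)\in\R$. In either case (\ref{inv}) gives $d(x_0,H^{-1}(w))\le\sigma_X(t)+\eta$, and we let $\eta\downarrow0$.\epf

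For the converse we need a multifunction which forces every step of this iteration to be taken. Let $\Omega$ be the group of all sequences with entries in $\mathbb Z/3\mathbb Z$. Denote its unit vectors by $e_k$, and put $\pi u:=(0,u_0,u_1,\dots)$. A positive nonincreasing sequence $\ell=(\ell_n)$ defines two spaces:
\begin{align*}
\Omega^\infty_\ell&:=\Omega,& d(u,v)&:=\max_{u_n\ne v_n}\ell_n;\\
\Omega^1_\ell&:=\Big\{u\in\Omega\ \Big|\ \sum_{u_n\ne0}\ell_n<\infty\Big\},& d(u,v)&:=\sum_{u_n\ne v_n}\ell_n.
\end{align*}
Both are complete groups with invariant metrics, in which convergence implies coordinatewise convergence. Two points which first differ at the index $m$ are at distance $\ell_m$ in the first space, and at least $\ell_m$ in the second.

Call an index $n$ \emph{bad} for $(p,u)$ if $u_n=0$ and exactly one of the coordinates $0,\dots,n$ of $p-\pi u$ is nonzero. Define $E:\Omega\tto\Omega^1_\ell$ by
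\[
E(p):=\{u\in\Omega^1_\ell\mid\text{no index is bad for }(p,u)\}.
\]

\begin{lm}\label{E}
(a) $0\in E(0)$, and $\Gr E$ is closed in $\Omega\times\Omega^1_\ell$ for coordinatewise convergence.

(b) If $u\in E(p)$ and $p,q$ first differ at $m$, then there is $v\in E(q)$ with $d(u,v)\le\ell_m$.

(c) If $u\in E(e_k+\pi u)$, then $u_n\neq0$ for all $n\ge k$.
\end{lm}

\pf Whether $n$ is bad depends only on the coordinates $0,\dots,n$ of $p$ and $u$. This gives (a), and (c) is the definition with $p-\pi u=e_k$.

For (b), we may assume that $u\notin E(q)$. Let $n$ be the least bad index for $(q,u)$. It is not bad for $(p,u)$, so $n\ge m$. Obtain $v$ from $u$ by replacing $u_n=0$ with a nonzero element different from $q_{n+1}$. No index $i\le n$ is bad for $(q,v)$. No index $i>n$ is bad either, because $q-\pi v$ has one nonzero coordinate among $0,\dots,n$ and another at $n+1$. Hence $v\in E(q)$ and $d(u,v)=\ell_n\le\ell_m$.\epf

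We can now prove the main result in metric spaces.

\begin{thm}\label{main}
Let $\gamma,\lambda,\mu,\delta$ be arbitrary gauges.

(a) For every $t>0$ there are an $\infty$-admissible system on complete spaces and a point $w$ with $d(w,\bar w)=t$ such that
\[
d(\bar x,H^{-1}(w))=\sigma_X(t)\ \text{ if }\sigma(t)<\infty,\qquad H^{-1}(w)=\emptyset\ \text{ if }\sigma(t)=\infty.
\]

(b) The chain rule holds in the class of metric spaces if and only if $\sigma(t)<\infty$ for some $t>0$. When this condition fails, there is an $\infty$-admissible system on complete spaces with $\bar w\notin\operatorname{int}H(X)$.
\end{thm}

\pf Let $\tau=(t_n)$ be a positive nonincreasing sequence with $t_{n+1}\le\varphi(t_n)$. Give the spaces $Y,X,Z$ the weights $(\gamma(t_n))$, $(\lambda\gamma(t_n))$, $(\mu\lambda\gamma(t_n))$, respectively. Select one of them, and call its weight $\ell$. Let the selected space be $\Omega^1_\ell$, let the other two be of type $\Omega^\infty$ with their own weights, and let $W:=\Omega^\infty_\tau$. Consider three multifunctions
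\[
A_1:W\tto Y,\qquad A_2:Y\tto X,\qquad A_3:X\tto Z,
\]
where the one ending in the selected space is $E$ and the other two are $p\mapsto\{p\}$. By Lemma \ref{E}, they have closed graphs and moduli $\gamma,\lambda,\mu$, respectively. The map $\pi:Z\to W$ has modulus $\delta$: if $z,z'$ first differ at $m$, then
\[
d(\pi z,\pi z')=t_{m+1}\le\delta(\mu\lambda\gamma(t_m))\le\delta(d(z,z')).
\]
Define
\[
F_1:=A_2^{-1},\qquad F_2:=A_3,\qquad G(y,z):=A_1^{-1}(y)-\pi z.
\]
We have $G(\cdot,z)^{-1}(w)=A_1(w+\pi z)$, and the metric of $W$ is invariant. Hence this system is $\infty$-admissible, with reference point $(0,0,0,0)$.

Suppose that $(x,y,z,e_k)\in\R$, that is, $y\in A_1(e_k+\pi z)$, $x\in A_2(y)$ and $z\in A_3(x)$. Let $u$ be the one among $y,x,z$ which lies in the selected space. Two of the three relations are equalities, so $u\in E(e_k+\pi u)$. Lemma \ref{E}(c) gives
\begin{equation}\label{far}
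\sum_{n\ge k}\ell_n\le d(u,0)<\infty.
\end{equation}
Note also that $d(e_k,0)=t_k$.

(a) Put $\psi(s):=\min\{\varphi(s),s\}$ and $\kappa:=\gamma+\lambda\gamma+\mu\lambda\gamma$. Take $t_n:=\psi^n(t)$ and $w:=e_0$. Either $t_n=\varphi^n(t)$ for all $n$, or $\varphi(t)>t$ and $(t_n)$ is constant. In both cases $\sum_n\kappa(t_n)=\sigma(t)$. If $\sigma(t)<\infty$, select $X$ and combine (\ref{far}) with Theorem \ref{est}. If $\sigma(t)=\infty$, select a space whose weight is not summable. Then (\ref{far}) is impossible, so $H^{-1}(w)=\emptyset$.

(b) If $\sigma$ is finite at some $t>0$, then $\sigma(s)\to0$ as $s\downarrow0$ by Lemma \ref{ser}, and Theorem \ref{est} applied at the reference point gives the chain rule.

Otherwise $\sum_n\kappa(\psi^n(t))=\infty$ for every $t>0$. Build $\tau$ by concatenating finite pieces of orbits of $\psi$, on each of which the sum of $\kappa$ exceeds $1$. Start the $j$-th piece at a positive number which is at most $1/j$ and, for $j\ge2$, at most the image under $\psi$ of the preceding term. Then $t_n\to0$, and one of the three weights is not summable. Select the corresponding space. By (\ref{far}), no $e_k$ belongs to $H(X)$, although $e_k\to0$.\epf

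\section{Consequences}

We begin with the two cases in which the series are geometric.

\begin{rmk}
Assumptions (i)--(v) of \cite[Theorem 3.2]{DS} make the system $r$-admissible, for small $r$, with
\[
\gamma(t)=t/C,\quad\lambda(t)=t/L,\quad\mu(t)=Mt,\quad\delta(t)=Dt.
\]
Here $\sigma$ is finite iff $LC>MD$, and then $\sigma_X(t)=t/(LC-MD)$. Theorem \ref{est} therefore gives $B(w_0,(LC-MD)\rho)\subset H(B(x_0,\rho))$ for small $\rho$ and all points of $\R$ near the reference one. These are both conclusions of that theorem.

Next let $\gamma,\delta$ be the identity, $\lambda(t)=t^q/a$ and $\mu(t)=(bt)^{1/q}$, with $a>b>0$ and $q>0$. Then $\sigma_X(t)=t^q/(a-b)$. This is the constant found in \cite{Cuo} for single-valued additive perturbations and $q\le1$.
\end{rmk}

For the rest of this section the four gauges are concave. If the product of their slopes at $0$ is less than $1$, the linear chain rule applies. If $\varphi(s)\ge s$ for some $s>0$, the gauges dominate, near $0$, linear functions whose slopes have product $1$. Linear maps on $\mathbb R$ with $H\equiv\{0\}$ then show that the chain rule fails. There remains the \emph{critical} case
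\[
\varphi(s)<s\ \text{ for all }s>0,\qquad\lim_{s\downarrow0}\varphi(s)/s=1,
\]
in which the four slopes are finite and the linear assumptions hold with $LC=MD$. Multiplying the metrics of $X,Y,Z$ by constants does not change $\varphi$, so \emph{we normalize all four slopes to $1$}. Each gauge then lies between $\varphi$ and the identity.

Put $\ep_g(s):=1-g(s)/s$ and $\ep:=\ep_\varphi$. These functions are continuous and nondecreasing on $(0,\infty)$, with $0<\ep<1$ and $\ep(0+)=0$. We have $1-\ep\ge(1-\ep_\gamma)(1-\ep_\lambda)(1-\ep_\mu)(1-\ep_\delta)$ and $\gamma\delta\le\min\{\gamma,\delta\}$. Hence
\begin{equation}\label{quarter}
\max\{\ep_\lambda(s),\ep_\mu(s),\ep_{\gamma\delta}(s)\}\ge\ep(s)/4.
\end{equation}
For $p\in\{1,2\}$ define
\[
\chi(s):=\frac{s}{\ep(s)},\qquad J_p(t):=\int_0^t\chi(s)^p\,\frac{ds}{s}.
\]
The finiteness of $J_p(t)$ does not depend on $t>0$. Monotonicity of $\ep$ gives $\chi(t)^2\le2J_2(t)$ and $\int_{\varphi(s)}^sdu/\ep(u)\ge s$. The latter inequality implies
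\begin{equation}\label{J1}
\max\{\sigma_X(t),\sigma_Y(t),\sigma_Z(t)\}\le\sum_{n\ge0}\varphi^n(t)\le J_1(t).
\end{equation}

To go beyond (\ref{J1}) in Hilbert spaces, we push each iterate slightly \emph{away} from the starting point before using it. This resembles Halpern's anchored iteration \cite{Hal}, with the sign of the anchoring reversed.

\begin{lm}\label{hil}
There is an absolute constant $c_*$ with the following property. Let the gauges be critical, with $J_2$ finite, let $X,Y,Z$ be Hilbert spaces, and let the system be $r$-admissible. Let $(x_0,y_0,z_0,w_0)\in\R$, $t>0$, $d(w_0,w)\le t$ and $K:=c_*\sqrt{J_2(t)}$. If $\Delta+3K<r$, then for every $t'>0$ there is $(x,y,z,w')\in\R$ with $d(w',w)\le t'$ and
\[
\max\{\|x-x_0\|,\|y-y_0\|,\|z-z_0\|\}\le2K.
\]
\end{lm}

\pf Let $\beta\ge9216$ be an absolute constant to be fixed below, and put $c_*:=20\beta$ and $N:=\lceil\beta/\ep(t)\rceil$. Then $K\ge t$ and $\beta\le N\le2\beta/\ep(t)$. By translation, assume that $x_0,y_0,z_0$ are zero.

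Let $\Gamma(z):=\{y\mid w\in G(y,z)\}$. Applying (v) and then (iv), we get
\[
d(y,\Gamma(z'))\le\gamma\delta(\|z-z'\|)
\]
whenever $y\in\Gamma(z)$, the norms of $y,z,z'$ are at most $2K$, and $\|z-z'\|\le K$. Let $(T_j,g_j)$ be the sequence of period $3$ whose terms at $j=N,N+1,N+2$ are
\[
(F_1^{-1},\lambda),\qquad(F_2,\mu),\qquad(\Gamma,\gamma\delta).
\]
We construct points $u_j$, $j\ge N-3$, such that
\[
u_{j+1}\in T_j(\hat u_j),\qquad\text{where }\hat u_j:=(1+1/j)u_j.
\]
Start with $u_{N-3}=u_{N-2}=u_{N-1}=0$ and, by (iv), with $u_N\in\Gamma(0)$ such that $\|u_N\|\le2t$. For $j\ge N$ put
\[
q_j:=\|\hat u_j-\hat u_{j-3}\|,\qquad
\Lambda_j:=\frac{j(j-3)}3q_j^2+\sum_{i=j-2}^j\Big(1+\frac1i\Big)\|u_i\|^2.
\]
We shall prove by induction that $\Lambda_j\le K^2$. First,
\begin{equation}\label{init}
\Lambda_N\le8N^2t^2\le64\beta^2J_2(t)\le K^2.
\end{equation}

Suppose that the points have been constructed up to $u_m$, with $\Lambda_j\le K^2$ for $N\le j\le m$. Then $\|u_j\|\le K$ and $q_j\le3K/j$ for these $j$. Since $u_{m-2}\in T_m(\hat u_{m-3})$, we can choose $u_{m+1}\in T_m(\hat u_m)$ so that
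\begin{equation}\label{choice}
\|u_{j+1}-u_{j-2}\|^2\le g_j(q_j)^2+t^2j^{-4}
\end{equation}
holds for $j=m$. All earlier points are chosen by the same rule.

In a Hilbert space one has the identity
\[
\|\kappa a-\kappa'b\|^2+(\kappa'-\kappa)(\kappa\|a\|^2-\kappa'\|b\|^2)=\kappa\kappa'\|a-b\|^2.
\]
Apply it with $a=u_{j+1}$, $b=u_{j-2}$, $\kappa=1+1/(j+1)$ and $\kappa'=1+1/(j-2)$. Put $\Theta_j:=j^2q_j(q_j-g_j(q_j))\ge0$. Using (\ref{choice}) and $g_j(q_j)\le q_j$, we obtain, for $N\le j\le m$,
\begin{align}
\Lambda_{j+1}-\Lambda_j&=\frac{(j+2)(j-1)}3\|u_{j+1}-u_{j-2}\|^2-\frac{j(j-3)}3q_j^2\nonumber\\
&\le2jq_j^2-\frac13\Theta_j+\frac{t^2}{j^2}.\label{energy}
\end{align}

We now absorb the term $2jq_j^2$. Let $\rho_j$ be the least $s>0$ with $\ep(s)\ge\beta/j$. For $j\ge N$ we have $\rho_j\le t$, and $s<\rho_j$ implies $j<\beta/\ep(s)$. Therefore
\begin{equation}\label{rho}
\sum_{j\ge N}j\rho_j^2=\int_0^t2s\sum_{j\ge N,\ \rho_j>s}j\;ds\le2\beta^2J_2(t).
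\end{equation}
With $a,b,\kappa,\kappa'$ as above, $\hat u_{j+1}-\hat u_{j-2}=\kappa(a-b)-(\kappa'-\kappa)b$. So (\ref{choice}) gives
\[
q_{j+1}\le2q_j+8Kj^{-2}\qquad(N\le j<m).
\]
Let $N+2\le j\le m$. By (\ref{quarter}), there is $i\in\{j-2,j-1,j\}$ with $\ep_{g_i}(\rho_j)\ge\beta/(4j)$. The preceding inequality yields $q_j\le4q_i+48Kj^{-2}$. Either $q_i\le\rho_j$, or $\ep_{g_i}(q_i)\ge\beta/(4j)$ and then $jq_i^2\le16\Theta_i/\beta$. In both cases
\[
2jq_j^2\le64j\rho_j^2+\frac{1024}{\beta}(\Theta_{j-2}+\Theta_{j-1}+\Theta_j)+9216K^2j^{-3}.
\]
For $j=N,N+1$ we use instead $2jq_j^2\le18K^2/N$.

Sum (\ref{energy}) over $N\le j\le m$. As $3072/\beta\le1/3$, the terms $\Theta_j$ have a nonpositive total. By (\ref{init}) and (\ref{rho}),
\[
\Lambda_{m+1}\le192\beta^2J_2(t)+c_1K^2/N,
\]
where $c_1$ is an absolute constant independent of $\beta$. Fix $\beta\ge2c_1$. Then $\Lambda_{m+1}\le K^2$, and the induction is complete.

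It follows that $\|u_j\|\le K$ for all $j$, and that $\hat u_j-u_j\to0$ and $u_j-u_{j-3}\to0$. Let $j\to\infty$ with $j\equiv N\pmod 3$, and put $y:=u_j$, so that $w\in G(y,\hat u_{j-1})$. By (ii), there is $x\in F_1^{-1}(y)$ with $\|x-u_{j+1}\|=o(1)$. By (iii), there is $z\in F_2(x)$ with $\|z-u_{j+2}\|=o(1)$, and hence $\|z-\hat u_{j-1}\|=o(1)$. By (v), there is $w'\in G(y,z)$ with $d(w',w)=o(1)$. Any sufficiently large $j$ gives the required point.\epf

\begin{thm}\label{crit}
Let the gauges be critical, and put $c:=4c_*$.

(a) Suppose that $J_2$ is finite, that $X,Y,Z$ are Hilbert spaces and $W$ is any metric space, and that the system is $r$-admissible. Let $(x_0,y_0,z_0,w_0)\in\R$, $w\in W$ and $t:=d(w_0,w)$. If $\Delta+2c\sqrt{J_2(t)}<r$, then
\[
d(x_0,H^{-1}(w))\le c\sqrt{J_2(t)}.
\]

(b) For $p\in\{1,2\}$ there is an $\infty$-admissible system on $X=Y=Z=W=\ell_p$, with reference point $0$, such that for every small $t>0$ some $w$ satisfies
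\[
\|w\|\le t,\qquad d(0,H^{-1}(w))\ge J_p(t)^{1/p}/288.
\]

(c) The chain rule holds in the class of Banach spaces if and only if $J_1$ is finite. It holds in the class of Hilbert spaces if and only if $J_2$ is finite.
\end{thm}

\pf (a) We may assume that $t>0$. Choose positive $t_n\downarrow0$ with $t_0=t$ and $J_2(t_n)\le4^{-n}J_2(t)$. Apply Lemma \ref{hil} successively, with $(t_n,t_{n+1})$ in place of $(t,t')$. The $n$-th application moves each of $x,y,z$ by at most $2^{1-n}K$, where $K=c_*\sqrt{J_2(t)}$. Since $\Delta+7K<r$, every application is allowed. By (i), the points converge to some $(x,y,z,w)\in\R$, and $\|x-x_0\|\le4K$.

(b) Fix $s_0>0$ with $\ep(s_0)\le1/24$, and put $s_k:=2^{-k}s_0$ and $\eta_k:=3\ep(s_k)\le1/8$. Let $Q$ be the diagonal isomorphism of $\ell_p$ with entries $1-\eta_k$. Consider the closed subgroup
\[
\mathcal L:=\{u\in\ell_p\mid u_k\in(s_k/4)\mathbb Z\text{ for all }k\}.
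\]
We claim that
\begin{equation}\label{lat}
d(Qv,Q^i\mathcal L)\le\varphi(\|v\|)\qquad(v\in\ell_p,\ i\in\mathbb N).
\end{equation}
Rounding each coordinate shows that the left side is at most $\|a\|$, where $a_k:=\min\{s_k/8,(1-\eta_k)|v_k|\}$. Let $s:=\|v\|>0$. If $s>s_0$, then $\|a\|\le s_0/4\le\varphi(s)$. If $s\le s_0$, put $\alpha:=\sum_{s_k<s}a_k^p\le s^p/4$. For the remaining indices we have $\eta_k\ge3\ep(s)$ and $\sum_{s_k\ge s}|v_k|^p\le s^p-\alpha$. Hence
\[
\|a\|^p\le\alpha+(1-3\ep(s))(s^p-\alpha)\le s^p\big(1-\tfrac94\ep(s)\big)\le\varphi(s)^p.
\]
This proves (\ref{lat}). Thus every multifunction $v\mapsto\pm Qv+Q^i\mathcal L$ has modulus $\varphi$. Define
\begin{gather*}
F_1(x):=Q^{-1}x+Q^3\mathcal L,\qquad F_2(x):=Qx+Q\mathcal L,\\
G(y,z):=Q^{-1}y-Qz+Q^2\mathcal L.
\end{gather*}
The graphs are closed, and the four multifunctions in (ii)--(v) are translates of those just considered. Since $\varphi$ is below each gauge, the system is $\infty$-admissible. Moreover,
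\[
H(x)=(Q^{-2}-Q^2)x+Q^2\mathcal L.
\]

Given $t\in(0,s_0]$, choose $m$ with $s_{m+1}<t\le s_m$. Put $v_k:=s_k/8$ for $k\ge m$, $v_k:=0$ for $k<m$, and $w:=Q^2v$. Then $\|w\|\le s_m/4\le t$. If $w\in H(x)$, then $(Q^{-4}-I)x\in v+\mathcal L$. Because $(1-\eta_k)^{-4}-1\le8\eta_k$, we get
\[
|x_k|\ge\frac{s_k}{64\eta_k}=\frac{\chi(s_k)}{192}\qquad(k\ge m).
\]
On the other hand, bounding $\ep$ from below on each $[s_{k+1},s_k]$ gives $J_p(t)\le\frac32\sum_{k>m}\chi(s_k)^p$. The estimate follows. If $J_p$ is infinite, no such $x\in\ell_p$ exists.

(c) Sufficiency follows from Theorem \ref{est} and (\ref{J1}) for $p=1$, and from (a) for $p=2$. If $J_p$ is infinite, (b) gives $0\notin\operatorname{int}H(\ell_p)$.\epf

\begin{examp}
Let $\gamma,\lambda,\delta$ be the identity and $\mu=\varphi$. If $\varphi(t)=t-t^q$ near $0$, with $q>1$, then the chain rule holds in either class exactly for $q<2$. The optimal estimate is of order $t^{2-q}$.

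If $\varphi(t)=t-t^2\log^\alpha(1/t)$ near $0$, with $\alpha\ge0$, then the chain rule holds in Banach spaces exactly for $\alpha>1$, and in Hilbert spaces exactly for $\alpha>1/2$.
\end{examp}

The order of the Hilbert estimate does not improve in finite dimensions. To see this, take $F_1=I$, $G(y,z)=\{y-z\}$ and $F_2=T$, with $T$ as below. Then $H^{-1}(0)$ is the set of fixed points of $T$. The construction moves along almost tangential chords, an idea reminiscent of Besicovitch's solution of the lion and man problem \cite{Lit}.

\begin{thm}\label{plane}
Let $\varphi$ be critical and $\ep(t)\le1/4$. There is a multifunction $T$ from the Euclidean plane to itself, with closed graph and modulus $\varphi$, such that $d(0,T(0))\le t$ and every fixed point of $T$ has norm at least $\sqrt{J_2(t)}/150$. If $J_2$ is infinite, $T$ has no fixed point.
\end{thm}

\pf Let $s_0:=t$, and let $s_{k+1}$ be the largest $s>0$ with $s\le s_k/16$ and $\ep(s)\le\ep(s_k)/16$. One of these two inequalities is an equality, so $s_k/\ep(s_{k+1})\le16\max\{\chi(s_k),\chi(s_{k+1})\}$. Hence
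\[
J_2(t)\le\sum_k\frac{s_k^2}{2\ep(s_{k+1})^2}\le256\sum_k\chi(s_k)^2.
\]
Put
\[
\eta_k:=\ep(s_k),\quad\rho_k:=\frac{s_k}2,\quad a_k:=\frac{\rho_k}{4\eta_k}=\frac{\chi(s_k)}8,\quad r_k^2:=\frac34\sum_{i<k}a_i^2.
\]
Then $\rho_k\le a_k$ and $r_\infty:=\lim r_k\ge\sqrt{J_2(t)}/150$. Let $\Sigma_k$ be the set of pairs $(x,u)$ for which some unit vector $n$ satisfies
\begin{equation}\label{strip}
|\langle n,u\rangle|\le a_k,\quad\|u\|^2-\langle n,u\rangle^2\ge r_k^2,\quad|\langle n,u-(1-\eta_k)x\rangle|\ge\rho_k.
\end{equation}
Let $\Gr T$ be the union of all $\Sigma_k$ and of $\Sigma_\infty:=\{(x,u)\mid\|u\|\ge r_\infty\}$. Each $\Sigma_k$ is closed and lies in $\{\|u\|\ge r_k\}$, so $\Gr T$ is closed. For finite $k$, the set $\Sigma_k$ contains no pair $(x,x)$, since $\eta_ka_k<\rho_k$. Also $(0,\rho_0n)\in\Sigma_0$ for any unit vector $n$.

It remains to check the modulus, which is trivial on $\Sigma_\infty$. Let $(x,u)$ satisfy (\ref{strip}), and let $x'$ be a point such that $(x',u)$ violates the third inequality. Changing the sign of $n$ if necessary, we have $b:=\langle n,u-(1-\eta_k)x'\rangle\in[0,\rho_k)$. The point $v:=u+(\rho_k-b)n$ satisfies
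\[
\|v-u\|\le\min\{\rho_k,(1-\eta_k)\|x-x'\|\}\le\varphi(\|x-x'\|).
\]
Put $h:=\langle n,v\rangle\in[-a_k,2a_k]$. If $h\le a_k$, then $(x',v)\in\Sigma_k$.

Suppose that $h>a_k$. From $(1-\eta_k)\langle n,v-x'\rangle=\rho_k-\eta_kh$ we get $\langle n,v-x'\rangle\ge\rho_k/2$. Let $h':=\min\{a_k/2,a_{k+1}\}$. The vector $n$ is a nonnegative combination of the two unit vectors whose inner product with $v$ is $h'$, and the coefficients have sum $h/h'$. So one of these two vectors, say $n'$, satisfies $\langle n',v-x'\rangle\ge\rho_kh'/(2h)\ge\eta_kh'$. Consequently,
\begin{gather*}
\langle n',v-(1-\eta_{k+1})x'\rangle\ge\frac{\eta_kh'}2=\min\Big\{\frac{\rho_k}{16},\frac{\eta_k\rho_{k+1}}{8\eta_{k+1}}\Big\}\ge\rho_{k+1},\\
\|v\|^2-(h')^2\ge r_k^2+h^2-(h')^2\ge r_{k+1}^2.
\end{gather*}
Thus $(x',v)\in\Sigma_{k+1}$. In both cases $v\in T(x')$.\epf

We have not determined the best value of $c$. Also, Theorem \ref{plane} concerns the distance estimate and global solvability; it does not decide whether the finiteness of $J_2$ is necessary for local openness in finite dimensions.

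\section{Applications}

\subsection{A problem of Reich}

Let $T$ be a multifunction from a complete metric space to itself such that
\[
e(T(x),T(x'))\le k(d(x,x'))\,d(x,x')\qquad(x\ne x'),
\]
where $k:(0,\infty)\to[0,1)$ and $\limsup_{s\downarrow t}k(s)<1$ for every $t>0$. Reich \cite{Rei72} proved that $T$ has a fixed point if its values are nonempty and compact. He asked \cite{Rei74} whether nonempty closed bounded values suffice. Mizoguchi and Takahashi \cite{MT} obtained a positive answer when the condition on $k$ also holds at $t=0$. Further positive results, under additional hypotheses on $k$ or on $T$, are in \cite{Che,DKL,Jac,Sem}; see the survey \cite{Xu}.

If $\varphi$ is a gauge with $\varphi(t)<t$ for $t>0$, then $k(t):=\varphi(t)/t$ satisfies Reich's condition. The next theorem therefore answers his question in the negative, and identifies the gauges for which the answer is positive. The implication (b)$\Rightarrow$(a) is essentially known \cite{Weg,Jac}.

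\begin{thm}
Let $\varphi$ be a gauge with $\varphi(t)<t$ for $t>0$. The following are equivalent:

(a) every multifunction from a nonempty complete metric space to itself, with nonempty closed bounded values and modulus $\varphi$, has a fixed point;

(b) $\Phi(t):=\sum_{n\ge0}\varphi^n(t)<\infty$ for every $t>0$.
\end{thm}

\pf Assume (b). As $\Phi$ is right-continuous, we can choose $x_{n+1}\in T(x_n)$ so that the numbers $s_n:=d(x_n,x_{n+1})$ satisfy
\[
\Phi(s_{n+1})\le\Phi(\varphi(s_n))+2^{-n}=\Phi(s_n)-s_n+2^{-n}.
\]
Then $\sum s_n<\infty$, and the limit of $(x_n)$ is a fixed point.

Assume that $\Phi(t)=\infty$ for some $t>0$, and put $\ell_n:=\varphi^n(t)$. Give $\Omega^1_\ell$ the complete bounded metric $d':=\min\{d,t\}$, and let $T(u):=E(e_0+\pi u)$. By Lemma \ref{E}(a) and (b), the values of $T$ are closed and nonempty. If $u,u'$ first differ at $m$, then $d'(u,u')\ge\ell_m$, and $\pi u,\pi u'$ first differ at $m+1$. Hence
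\[
e(T(u),T(u'))\le\ell_{m+1}=\varphi(\ell_m)\le\varphi(d'(u,u')).
\]
By Lemma \ref{E}(c), a fixed point would have no zero coordinate, and $\Omega^1_\ell$ contains no such element.\epf

There is also a short counterexample on a bounded convex subset of a Banach space.

\begin{examp}
Let $U$ be the closed unit ball of $c_0$, let $\rho_k:=2^{-k-1}$, and define $T:U\tto U$ by
\[
T(x):=\{u\in U\mid|u_k-(1-\rho_k)x_k|\ge\rho_k\text{ for all }k\}.
\]
The set $T(x)$ is closed and contains $((1-\rho_k)x_k+\rho_k)_k$. Let $u\in T(x)$, $x'\in U$ and $s:=\|x-x'\|$. Whenever $u_k$ lies in the open interval with center $(1-\rho_k)x'_k$ and radius $\rho_k$, move it to a nearest endpoint. This endpoint lies in $[-1,1]$, and the displacement is at most
\[
\min\{\rho_k,(1-\rho_k)s\}\le\frac{s}{1+s}.
\]
The displacements tend to $0$, so the resulting point belongs to $T(x')$. Thus $T$ satisfies Reich's condition with $k(s)=1/(1+s)$. A fixed point would have $|x_k|\ge1$ for all $k$, which is impossible in $c_0$.
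\end{examp}

\subsection{Parametric variational systems}

Let $P$ be a metric space, $F_2:X\times P\tto Z$ and $\bar w\in W$. Consider the solution mapping
\[
S(p):=\{x\in X\mid\bar w\in G(F_1(x),F_2(x,p))\}.
\]
We obtain a global nonlinear counterpart of \cite[Theorem 5.11]{DS}, which also covers the critical case.

\begin{thm}
Suppose that $F_1$, $F_2(\cdot,p)$, $G$ satisfy (i)--(v) with $r=\infty$ for every $p$, and that $F_2(x,\cdot)$ has a gauge $\nu$ as modulus for every $x$. If $\sigma$ is finite everywhere, then $S$ has modulus $\sigma_X\circ\delta\nu$. If $X,Y,Z$ are Hilbert spaces, the gauges are critical and normalized, and $J_2$ is finite, then $S$ has modulus $c\sqrt{J_2\circ\delta\nu}$.
\end{thm}

\pf Let $x\in S(p)$, with $\bar w\in G(y,z)$, $y\in F_1(x)$ and $z\in F_2(x,p)$. For $p'\in P$ and $\theta>0$, the modulus of $F_2(x,\cdot)$ and (v) provide $z'\in F_2(x,p')$ and $w'\in G(y,z')$ with $d(w',\bar w)<\delta\nu(d(p,p'))+\theta$. Apply Theorem \ref{est} or Theorem \ref{crit}(a) to $F_1,F_2(\cdot,p'),G$ at the point $(x,y,z',w')$, with target $\bar w$, and let $\theta\downarrow0$.\epf

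\end{document}
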